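\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=33mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{open}{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sn}[1]{\textup{\textsf{sn}}(#1)}

\begin{document}

\title{\textbf{Regular Graphs with Many Slopes:\\ An Elementary Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph has \emph{slope-number} at most $k$ if it can be drawn in the plane with straight edges of at most $k$ slopes. Dujmovi\'c, Suderman and Wood proved that for $\Delta\geq5$ and large $n$, some $\Delta$-regular $n$-vertex graph has slope-number greater than $n^{1-\frac{8+\varepsilon}{\Delta+4}}$. Their proof depends on a sharp form of the Milnor--Thom theorem and on the asymptotic enumeration of regular graphs. We give a short proof that needs neither, and uses only elementary calculus and linear algebra. It also improves the bound to $(n/8\Delta)^{1-4/\Delta}$.
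\end{abstract}

\section{Introduction}

The subject of this paper is the number of slopes needed to draw a graph of bounded degree\footnote{Graphs are finite and simple. A \emph{drawing} places the vertices at distinct points of the plane, and represents each edge by the segment joining its endpoints; this segment must contain no other vertex. The \emph{slope} of the line $y=sx+c$ is $s$, and vertical lines have slope $\infty$.}. Following Wade and Chu \cite{WC}, the \emph{slope-number} $\sn{G}$ is the least $k$ such that some drawing of $G$ has only $k$ edge slopes.

Dujmovi\'c, Suderman and Wood \cite{DSW04} asked whether bounded degree implies bounded slope-number. Bar\'at, Matou\v{s}ek and Wood \cite{BMW} and Pach and P\'alv\"olgyi \cite{PP} independently showed that it does not. For each $\Delta\geq5$, the latter authors found $n$-vertex graphs $G$ of maximum degree $\Delta$ with
\begin{equation}
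\label{eqn:PP}
\sn{G}\;\geq\;n^{\frac12-\frac{1}{\Delta-2}-o(1)}.
\end{equation}
Dujmovi\'c et al.\ \cite[Theorem~1]{DSW} then obtained an exponent that tends to $1$ as $\Delta$ grows. For all $\Delta\geq5$, $\varepsilon>0$ and large\footnote{A $\Delta$-regular $n$-vertex graph exists only if $\Delta n$ is even. This condition is implicit in \cite{DSW}.} $n$, they proved that some $\Delta$-regular $n$-vertex graph $G$ has
\begin{equation}
\label{eqn:DSW}
\sn{G}\;>\;n^{1-\frac{8+\varepsilon}{\Delta+4}}.
\end{equation}

The proof of \eqref{eqn:DSW} compares two estimates taken from \cite{BMW}, and each of them rests on a substantial theorem. The first is a lower bound on the number of regular graphs, derived from an asymptotic formula of McKay \cite{McKay}. The second is an upper bound on the number of graphs with slope-number at most $k$. It is derived from the Milnor--Thom theorem, in the sharp form due to Pollack and Roy \cite{PR}, applied to polynomials in $2n+k$ variables\footnote{This form bounds the number of sign patterns of $t\geq v$ polynomials of degree at most $d$ in $v$ variables by $(50dt/v)^v$. The denominator is essential to the proof of \eqref{eqn:DSW} in \cite{DSW}. Without it, that proof gives nothing for $\Delta\leq8$.}.

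Our contribution is a proof of \eqref{eqn:DSW} that relies on no outside result (Section~\ref{sec:Degree}). We work with an explicit family of regular graphs, whose size is a power of a factorial. Each of these graphs contains a spanning strip of triangles, so a drawing has the $k$ slopes as its only essential real parameters. With so few variables, a crude bound on sign patterns is enough, and such a bound can be proved in two paragraphs. The argument in fact gives
\begin{equation*}
\sn{G}\;>\;\left(\frac{n}{8\Delta}\right)^{1-\frac4\Delta}.
\end{equation*}
This bound appears to be new, and it improves both \eqref{eqn:PP} and \eqref{eqn:DSW} for every $\Delta\geq5$. For example, when $\Delta=5$ the exponent is $\frac15$, compared with $\frac16$ and $\frac19$.

\subsection{Related Research}

The closest earlier argument is that of Pach and P\'alv\"olgyi \cite{PP}; see also \cite[Section~5.1]{Pal}. The strip of triangles is their `frame'. The ideas of labelling its edges by their slopes, and of describing the drawing by polynomials in the slopes alone, are also theirs. The polynomials \eqref{eqn:Tests} below are those of Bar\'at et al.\ \cite{BMW}, who observed that their signs leave only $O(kn)$ possible edges. Combining the two arguments is what improves the exponent. Each edge added to the frame costs us a factor of $2k$, whereas a factor of $k^2$ would give the exponent in \eqref{eqn:PP}. The graphs that we count are lifts of $K_{\Delta+1}$, a standard source of regular graphs; see Amit and Linial \cite{AL}.

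Lemma~\ref{lem:Signs} is a weak version of a theorem of Warren \cite{Warren}, and we claim no novelty for its statement or for the devices in its proof. Zero signs are handled in the usual way, by shifting the polynomials up and down; see Alon \cite{Alon}. The perturbation by high even powers of the variables comes from the critical point method of algorithmic real algebraic geometry; see Grigor'ev and Vorobjov \cite{GV} and Basu, Pollack and Roy \cite{BPR}. R\'onyai, Babai and Ganapathy \cite{RBG} gave a short linear algebra proof of the analogous bound for zero patterns. Their bound does not suffice for our argument, which needs the order of the vertices along a line.

\section{Graphs of Bounded Degree}
\label{sec:Degree}

This section is devoted to the following result.

\begin{theorem}
\label{thm:Main}
Fix $\Delta\geq5$. If $n$ is sufficiently large and $\Delta n$ is even, then some $\Delta$-regular $n$-vertex graph $G$ satisfies
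\begin{equation*}
\sn{G}\;>\;\left(\frac{n}{8\Delta}\right)^{1-\frac4\Delta}.
\end{equation*}
\end{theorem}

Since $\frac4\Delta<\frac{8}{\Delta+4}$ for $\Delta\geq5$, the theorem of Dujmovi\'c et al.\ follows at once.

\begin{corollary}[\cite{DSW}]
Fix $\Delta\geq5$ and $\varepsilon>0$. If $n$ is sufficiently large and $\Delta n$ is even, then some $\Delta$-regular $n$-vertex graph $G$ satisfies $\sn{G}>n^{1-\frac{8+\varepsilon}{\Delta+4}}$.\qed
\end{corollary}

The proof of Theorem~\ref{thm:Main} uses two lemmas.

\subsection{Sign Patterns}

The \emph{sign pattern} of real polynomials $f_1,\dots,f_t$ at a point $z\in\R^k$ is the vector in $\{-,0,+\}^t$ that lists the signs of $f_1(z),\dots,f_t(z)$.

\begin{lemma}
\label{lem:Signs}
Any $t$ real polynomials $f_1,\dots,f_t$ of degree at most $d$ in $k$ variables have at most $(4dt+1)^k$ sign patterns.
\end{lemma}

\begin{proof}
Let $W\subset\R^k$ consist of one point for each sign pattern. Multiply the $f_i$ by a large positive constant, so that $f_i(w)=0$ or $|f_i(w)|>1$ for all $i$ and all $w\in W$. Put $D:=4dt$ and
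\begin{equation*}
P(z):=\prod_{i=1}^t\big(f_i(z)^2-1\big)^2,
\qquad
F(z):=P(z)-\eta\sum_{j=1}^k z_j^{D+2}.
\end{equation*}
Since $P$ is positive on $W$, we can choose $\eta>0$ so that $F$ is positive on $W$. The open set $U:=\{z:F(z)>0\}$ is bounded, because $D$ is even and $\deg P\leq D$. No $f_i$ takes the value $1$ or $-1$ on $U$. So on each component of $U$, each $f_i$ stays within one of the intervals $(-\infty,-1)$, $(-1,1)$, $(1,\infty)$. Hence the points of $W$ lie in distinct components. On the boundary of a component $F$ vanishes, so $F$ has a local maximum inside it. Thus there is a set $Z$ of $|W|$ points at which $\nabla F=0$.

On $Z$ we have
\begin{equation*}
z_j^{D+1}\;=\;\frac{1}{\eta(D+2)}\,\frac{\partial P}{\partial z_j}(z)\qquad(1\leq j\leq k),
\end{equation*}
and the right-hand side has degree less than $D$. So a monomial with an exponent greater than $D$ agrees on $Z$ with a polynomial of smaller total degree. By induction on the degree, every polynomial agrees on $Z$ with a linear combination of the $(D+1)^k$ monomials whose exponents are all at most $D$. But every real function on the finite set $Z$ is the restriction of a polynomial, and these functions form a space of dimension $|Z|$. Therefore $|W|=|Z|\leq(D+1)^k$.
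\end{proof}

\subsection{Drawings of Strips}

Let $[N]:=\{1,2,\dots,N\}$. The \emph{strip} is the graph on $[N]$ in which $i$ and $j$ are adjacent whenever $|i-j|\in\{1,2\}$. Graphs on $[N]$ are labelled, and one \emph{contains} another if its edge set does.

\begin{lemma}
\label{lem:Strip}
Let $N\geq3$ and $1\leq k<N$. There is a set $\HH$ of at most $k^{2N}N^{5k}$ graphs on $[N]$, each of maximum degree at most $2k$, with the following property. If a graph $G$ on $[N]$ contains the strip and $\sn{G}\leq k$, then some member of $\HH$ contains $G$.
\end{lemma}

\begin{proof}
For each such $G$, fix a drawing with at most $k$ slopes, rotated so that no two vertices lie on a vertical line. Fix $s=(s_1,\dots,s_k)\in\R^k$ that includes every edge slope. Let $H_G$ be the graph that joins two vertices whenever they are consecutive on a line of slope $s_j$, for some $j$. Then $H_G$ has maximum degree at most $2k$. It contains $G$, since no edge passes through a vertex. Let $\HH$ be the set of all the graphs $H_G$.

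Label each edge of the strip by an index $j$ such that its slope is $s_j$. The strip has $2N-3$ edges, so there are at most $k^{2N}$ labellings. It remains to show that each labelling gives rise to at most $N^{5k}$ graphs $H_G$.

Say vertex $i$ is drawn at $(x_i,y_i)$, and let $h_i:=x_{i+1}-x_i\neq0$. Let $a_i$ and $b_i$ be the slopes of the edges $\{i,i+1\}$ and $\{i-1,i+1\}$ respectively. Computing $y_{i+1}-y_{i-1}$ in two ways gives $a_{i-1}h_{i-1}+a_ih_i=b_i(h_{i-1}+h_i)$. That is,
\begin{equation*}
(a_i-b_i)\,h_i\;=\;(b_i-a_{i-1})\,h_{i-1}\qquad(2\leq i\leq N-1).
\end{equation*}
Here $a_i\neq b_i$, since three pairwise adjacent vertices cannot be collinear. Translate the drawing, and scale it by a nonzero (possibly negative) factor, so that vertex $1$ is at the origin and $h_1=\prod_{\ell=2}^{N-1}(a_\ell-b_\ell)$. This changes neither the slopes nor $H_G$. Now
\begin{equation*}
h_i=\prod_{\ell=2}^{i}(b_\ell-a_{\ell-1})\prod_{\ell=i+1}^{N-1}(a_\ell-b_\ell),
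\qquad
x_v=\sum_{i<v}h_i,
\qquad
y_v=\sum_{i<v}a_ih_i.
\end{equation*}
Each $a_i$ and $b_i$ is the entry of $s$ named by the label of its edge. Thus the quantities
\begin{equation}
\label{eqn:Tests}
x_u-x_v
\quad\text{and}\quad
y_u-y_v-s_j(x_u-x_v)
\qquad(1\leq u<v\leq N,\ 1\leq j\leq k)
\end{equation}
are the values at $s$ of $k$-variable polynomials of degree at most $N$ that depend only on the labelling. The signs of the first kind give the left-to-right order of the vertices. The signs of the second kind tell which vertices share a line of slope $s_j$. Together they determine $H_G$. There are $(k+1)\binom N2\leq\frac12N^3$ polynomials. By Lemma~\ref{lem:Signs}, they have at most $(2N^4+1)^k\leq N^{5k}$ sign patterns.
\end{proof}

\subsection{Counting Regular Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Write $n=N+r$, where $N=(\Delta+1)q$ for an integer $q$, and $\Delta+1\leq r\leq2\Delta+1$. Put
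\begin{equation*}
k:=\left\lfloor\left(\frac{n}{8\Delta}\right)^{1-\frac4\Delta}\right\rfloor
\quad\text{and}\quad
m:=\tfrac12(\Delta-4)N.
\end{equation*}
For large $n$ we have $1\leq k<N$, and also $\frac{n}{8\Delta}\leq\frac q6$ since $6(\Delta+1)<8\Delta$.

Split $[N]$ into its residue classes modulo $\Delta+1$, each of size $q$. Call two classes \emph{far} if their difference is not $0$, $\pm1$ or $\pm2$ modulo $\Delta+1$. Each class is far from exactly $\Delta-4$ others. Build a graph on $[N]$ in two steps. First, join $i$ and $j$ whenever $i-j\equiv\pm1$ or $\pm2\pmod N$. This gives a $4$-regular graph that contains the strip and has no edge between far classes. Second, add an arbitrary perfect matching between each pair of far classes. This adds $m$ edges in $m/q$ matchings, and the result is $\Delta$-regular. The set $\GG$ of graphs so obtained has size
\begin{equation*}
|\GG|\;=\;(q!)^{m/q}\;\geq\;(q/\e)^m.
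\end{equation*}

A matching between two classes is specified by the partner of each vertex in the first class. Hence a graph of maximum degree at most $2k$ contains at most $(2k)^m$ members of $\GG$. By Lemma~\ref{lem:Strip}, the number of members of $\GG$ with slope-number at most $k$ is at most
\begin{equation*}
k^{2N}N^{5k}(2k)^m
\;=\;N^{5k}\,2^m\,k^{\Delta N/2}
\;\leq\;N^{5k}\,2^m\left(\frac{n}{8\Delta}\right)^m
\;\leq\;N^{5k}\,(q/3)^m.
\end{equation*}
Since $k\log N=o(N)$ and $m\geq N/2$, we have $N^{5k}<(3/\e)^m$ for large $n$. The displayed number is then less than $|\GG|$, so some $G\in\GG$ has $\sn{G}\geq k+1$.

Finally, $r>\Delta$, and $\Delta r=\Delta n-\Delta(\Delta+1)q$ is even. So there is a $\Delta$-regular graph on $r$ vertices\footnote{Arrange the vertices in a cycle, and join each one to the $\lfloor\Delta/2\rfloor$ nearest vertices on either side. If $\Delta$ is odd, then $r$ is even, and we also join opposite vertices.}. Its disjoint union with $G$ is a $\Delta$-regular $n$-vertex graph with slope-number at least $k+1>(n/8\Delta)^{1-4/\Delta}$.
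\end{proof}

The exponent $1-\frac4\Delta$ is the proportion of the edges that lie in the matchings. In particular, the method says nothing about the question in \cite{DSW} of whether maximum degree $4$ implies bounded slope-number. For larger degrees we ask the following.

\begin{open}
Is the exponent $1-\frac4\Delta$ in Theorem~\ref{thm:Main} best possible for some $\Delta\geq5$?
\end{open}

\end{document}
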